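\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\RR{{\mathbb R}}
\def\rw{{\mathring w}}
\def\Bp{{B_1\setminus\{0\}}}

\begin{document}
\title{A short proof of the Harnack inequality and the B\^ocher-type theorems for conformally invariant degenerate elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the Harnack inequality and the B\^ocher-type theorems of Li and Nguyen for the equation $\lambda(A^u)\in\partial\Gamma$. The main step is a two-point maximum principle in the hyperbolic metric of the ball. No Liouville theorem, symmetry theorem or moving spheres argument is needed. The Harnack constant depends only on the dimension, and the H\"older estimate at a removable singularity is improved to a Lipschitz estimate.
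\end{abstract}

\section{Introduction}

Let $n\ge3$ and let $u$ be a positive function on a domain of $\RR^n$. The eigenvalues of the Schouten tensor of the metric $u^{\frac4{n-2}}|dx|^2$, with respect to that metric, are the eigenvalues $\lambda(A^u)$ of the matrix
\[
A^u=e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\frac12|\nabla v|^2I\Big),\qquad v=\frac2{n-2}\ln u.
\]
Throughout the paper, $\Gamma\subset\RR^n$ is an open convex cone with vertex at the origin, invariant under permutations of the coordinates, such that
\begin{equation}\label{cone}
\{\lambda:\lambda_i>0\text{ for all }i\}\subset\Gamma\subset\{\lambda:\lambda_1+\dots+\lambda_n>0\}.
\end{equation}
The model examples are the cones $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, where $\sigma_j$ is the $j$-th elementary symmetric function. We study the degenerate elliptic equation
\begin{equation}\label{eq}
\lambda(A^u)\in\partial\Gamma,\qquad u>0,
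\end{equation}
which describes blow-up limits in fully nonlinear Yamabe problems.

For $\Gamma=\Gamma_1$ this is the Laplace equation, and B\^ocher's theorem \cite{Bocher} says that a positive solution in $\Bp$ differs from $a|x|^{2-n}$, for some $a\ge0$, by a function harmonic in $B_1$. Versions for uniformly elliptic nonlinear equations can be found in \cite{Labutin,ASS}. For \eqref{eq}, the corresponding theorems are due to Li and Nguyen \cite{LN}. Our purpose is to give a simpler proof of their results.

\begin{definition}[\cite{Li09}]
A positive lower semicontinuous function $u$ is a \emph{supersolution} of \eqref{eq} if $\lambda(A^\varphi(x_0))\in\bar\Gamma$ whenever a $C^2$ function $\varphi$ touches $u$ from below at $x_0$. A positive upper semicontinuous function $u$ is a \emph{subsolution} if $\lambda(A^\varphi(x_0))\notin\Gamma$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $x_0$. A \emph{solution} is a continuous function which is both.
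\end{definition}

The behavior at an isolated singularity is governed by the number $\mu=\mu_\Gamma^+\in[0,n-1]$ determined by
\[
(-\mu,1,\dots,1)\in\partial\Gamma.
\]
For $\Gamma_k$ it equals $\frac{n-k}k$. In the first three theorems it is assumed that
\begin{equation}\label{axis}
(1,0,\dots,0)\in\partial\Gamma,
\end{equation}
as is the case for $\Gamma_k$ with $k\ge2$. Theorems \ref{T>}--\ref{TH} and \ref{TL} below contain, respectively, Theorems 1.2--1.5 and 1.8 of \cite{LN}.

\begin{theorem}\label{T>}
Suppose that \eqref{axis} holds and $\mu>1$. Let $u$ be a solution of \eqref{eq} in $\Bp$, and put
\[
a=\inf_{\Bp}|x|^{n-2}u,\qquad \rw=u^{\frac{\mu-1}{n-2}}-a^{\frac{\mu-1}{n-2}}|x|^{1-\mu}\ge0.
\]
Then
\begin{equation}\label{MM}
\min_{\partial B_r}\rw\le\rw\le\max_{\partial B_r}\rw\quad\text{in }B_r\setminus\{0\},\text{ for every }0<r<1.
\end{equation}
In particular $\rw\in L^\infty_{\rm loc}(B_1)$. Either $\rw>0$ in $\Bp$, or $u\equiv a|x|^{2-n}$ with $a>0$. If $a=0$, then $u$ extends to a positive, locally Lipschitz solution in $B_1$, and
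\begin{equation}\label{Lip}
\|u\|_{C^{0,1}(B_{1/2})}\le C(n)\inf_{B_{1/2}}u.
\end{equation}
\end{theorem}

\begin{theorem}\label{T=}
Suppose that \eqref{axis} holds and $\mu=1$. Let $u$ be a solution of \eqref{eq} in $\Bp$. There is $\alpha\in[0,n-2]$ such that $\rw=\ln u+\alpha\ln|x|$ satisfies \eqref{MM}, and hence belongs to $L^\infty_{\rm loc}(B_1)$. If $\alpha=n-2$, then $\rw$ is constant. If $\alpha=0$, then $u$ extends to a positive, locally Lipschitz solution in $B_1$, and \eqref{Lip} holds.
\end{theorem}

When $\mu<1$ only one side of the equation is needed. Earlier results in this range were obtained by Gursky and Viaclovsky \cite{GV}, Li \cite{Li06}, and Trudinger and Wang \cite{TW}.

\begin{theorem}\label{T<}
Suppose that \eqref{axis} holds and $0\le\mu<1$. Let $u$ be a supersolution of \eqref{eq} in $\Bp$. Then either $u$ is a positive multiple of $|x|^{2-n}$, or $u$ extends to a positive function in $C^{0,1-\mu}_{\rm loc}(B_1)$ with
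\[
\big\|u^{\frac{\mu-1}{n-2}}\big\|_{C^{0,1-\mu}(B_{1/2})}\le 5\max_{\partial B_{3/4}}u^{\frac{\mu-1}{n-2}}.
\]
\end{theorem}

The main difficulty in Theorems \ref{T>} and \ref{T=} lies in the following Harnack inequality. Neither it nor its consequence, Theorem \ref{TL}, requires \eqref{axis}.

\begin{theorem}\label{TH}
Every solution $u$ of \eqref{eq} in $B_1$ is locally Lipschitz and satisfies
\[
|\nabla\ln u(x)|\le\frac{37(n-2)}{1-|x|^2}\quad\text{a.e. in }B_1.
\]
Hence $\sup_{B_r}u\le C(n,r)\inf_{B_r}u$ for $0<r<1$.
\end{theorem}

\begin{theorem}\label{TL}
If $u$ is a solution of \eqref{eq} in $\Bp$, then $|x|^{n-2}u(x)$ has a finite limit as $x\to0$.
\end{theorem}

In \cite{LN} solutions are assumed to be locally Lipschitz, the constants depend on $\Gamma$, and \eqref{Lip} is obtained in $C^{0,\beta}$ for $\beta<1$. The Lipschitz assumption was later removed by Li, Nguyen and Wang \cite{LNW}.

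The proof in \cite{LN} rests on three theorems of Li \cite{Li09}: a comparison principle between two non-smooth solutions, a Liouville theorem in $\RR^n$, and a symmetry theorem in $\RR^n\setminus\{0\}$. The first two give the Harnack inequality, through moving spheres and a blow-up of H\"older seminorms. The third identifies the leading term at the singularity. That proof also uses a classification of radial viscosity solutions, and a second moving spheres argument for the regularity at the origin. Liouville theorems remain the route to local gradient estimates in the two-dimensional theory of Li, Lu and Lu \cite{LLL} and in the work of Chu, Li and Li \cite{CLL} on more general cones.

We use none of these results. Our only tools are the Crandall--Ishii lemma, stated in Section \ref{S3}, and textbook properties of superharmonic functions \cite{AG}. Theorem \ref{TH} comes from maximizing one explicit function of two points. Once it is known, the strong minimum principle for the Laplacian identifies the leading term. A bounded singularity turns out to be removable when $\mu\ge1$, so that the regularity at the origin is again a case of Theorem \ref{TH}.

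Several ideas are borrowed. Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}. Reflection along a geodesic comes from coupling arguments such as \cite{Cranston}; see \cite{AC,LW,AX} for two-point maximum principles on manifolds. What we add is the use of the hyperbolic metric in place of a cut-off, a dilation combined with the reflection to compensate for the degeneracy, and the use of superharmonicity to keep the two points close together. The radial barriers, and the way they yield \eqref{MM} and Theorem \ref{T<}, are from \cite{LN}. Removable singularities of viscosity sub- and supersolutions were studied by Caffarelli, Li and Nirenberg \cite{CLN} and in \cite{CLL}. Proposition \ref{rem} is a statement of that kind, which we prove directly.

Section \ref{S2} contains two lemmas on radial barriers. Theorem \ref{TH} is proved in Section \ref{S3}, and the other theorems in Section \ref{S4}.

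\section{Radially symmetric barriers and supersolutions}\label{S2}

Let $U$ be the open cone of symmetric matrices with eigenvalues in $\Gamma$. It contains the positive definite matrices. It is also convex, because the diagonal of a symmetric matrix in any orthonormal basis is a convex combination of permutations of its eigenvalues. Therefore
\begin{equation}\label{add}
\bar U+U\subset U,\qquad \bar U+\bar U\subset\bar U.
\end{equation}
In particular, $(-s,1,\dots,1)$ lies in $\Gamma$ for $s<\mu$ and outside $\bar\Gamma$ for $s>\mu$. The trace of $A^\varphi$ is a positive multiple of $-\Delta\varphi$, so by \eqref{cone} supersolutions are superharmonic.

For a positive radial function $\varphi(r)$, $r=|x|$, put $\theta=-\frac{r\varphi'}{(n-2)\varphi}$. Then $v=\frac2{n-2}\ln\varphi$ has $v'=-2\theta/r$, and the eigenvalues of $e^{2v}A^\varphi$ are $-v''+\frac12v'^2$ (once) and $-\frac{v'}r-\frac12v'^2$ ($n-1$ times). Thus
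\begin{equation}\label{rad}
\lambda(A^\varphi)=\frac{2e^{-2v}}{r^2}\Big(r\theta'-\theta(1-\theta),\ \theta(1-\theta),\ \dots,\ \theta(1-\theta)\Big).
\end{equation}

By a \emph{barrier} we mean one of the functions
\[
\begin{array}{lll}
(c_1|x|^{1-\mu}+c_2)^{\frac{n-2}{\mu-1}},& c_1,c_2\ge0,\ c_1+c_2>0,&\text{if }\mu\ne1,\\[2pt]
c|x|^{-\beta},& c>0,\ 0\le\beta\le n-2,&\text{if }\mu=1.
\end{array}
\]

\begin{lemma}\label{comp}
Let $\varphi$ be a barrier and $\Omega$ a bounded open set with $0\notin\bar\Omega$. If $u$ is a supersolution near $\bar\Omega$, then $\min_{\bar\Omega}u/\varphi$ is attained on $\partial\Omega$. If $u$ is a subsolution near $\bar\Omega$, then $\max_{\bar\Omega}u/\varphi$ is attained on $\partial\Omega$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $P_{\nu,s}=(s|x|^{-\nu}+1-s)^{\frac{n-2}\nu}$ if $\nu\neq0$, and $P_{0,s}=|x|^{-(n-2)s}$. This family is jointly continuous in $\nu$, $s$ and $x\ne0$, and $\varphi$ is a multiple of $P_{\mu-1,s_0}$ for some $s_0\in[0,1]$.

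For $P_{\nu,s}$ with $0<s<1$ we have
\[
\theta=\frac{sr^{-\nu}}{sr^{-\nu}+1-s}\in(0,1),\qquad r\theta'=-\nu\theta(1-\theta).
\]
By \eqref{rad}, $\lambda(A^{P_{\nu,s}})$ is a positive multiple of $(-1-\nu,1,\dots,1)$. If $\nu>\mu-1$, this vector is outside $\bar\Gamma$, so the quotient of a supersolution by $P_{\nu,s}$ has no local minimum. If $\nu<\mu-1$, it is in $\Gamma$, so the quotient of a subsolution by $P_{\nu,s}$ has no local maximum. Let $(\nu,s)\to(\mu-1,s_0)$ from the appropriate side.
\end{proof}

From now on we write $m(r)=\min_{\partial B_r}u$.

\begin{lemma}\label{min}
Let $u$ be a supersolution in $\Bp$.
\begin{enumerate}
\item[(a)] The function $m$ is non-increasing, and $a=\lim_{r\to0}r^{n-2}m(r)$ exists in $[0,\infty)$.
\item[(b)] If \eqref{axis} holds, then $a=\inf_{\Bp}|x|^{n-2}u$. If this infimum is attained, then $u\equiv a|x|^{2-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
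(a) Comparison with radial harmonic functions on annuli shows that $m$ is a concave function of $\tau=r^{2-n}\in(1,\infty)$. Being positive, it is non-decreasing in $\tau$, and $m/\tau$ has a finite limit as $\tau\to\infty$.

(b) No vector $(\lambda_1,-c,\dots,-c)$ with $c>0$ lies in $\bar\Gamma$. Otherwise, adding a vector with positive entries would give $(1,0,\dots,0)\in\Gamma$. For $0<R<1$ and $\epsilon>0$, the function $\varphi=|x|^{2-n}(R-|x|)^\epsilon$ has $\theta>1$, so $\lambda(A^\varphi)\notin\bar\Gamma$ by \eqref{rad}. Hence $u/\varphi$ has no local minimum in $B_R\setminus\{0\}$. It tends to $\infty$ at $\partial B_R$, so its minimum over $B_R\setminus B_r$ is attained on $\partial B_r$. Letting $\epsilon\to0$ gives
\[
|x|^{n-2}u(x)\ge r^{n-2}m(r)\quad\text{for }r\le|x|<R.
\]
Letting $r\to0$ and $R\to1$ gives $u\ge a|x|^{2-n}$, so $a$ is the infimum. The last assertion is the strong minimum principle for the superharmonic function $u-a|x|^{2-n}$.
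\end{proof}

\section{The gradient estimate}\label{S3}

We recall the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. Call $(p,X)$ a \emph{limiting upper jet} of a continuous function $v$ at $\bar x$ if it is a limit of pairs $(\nabla\psi_j(x_j),\nabla^2\psi_j(x_j))$, where $x_j\to\bar x$ and $\psi_j\in C^2$ touches $v$ from above at $x_j$. \emph{Limiting lower jets} are defined by touching from below.

\begin{lemma}[Crandall--Ishii]\label{CI}
Let $v_1,v_2$ be continuous functions on open subsets of $\RR^n$, let $\Psi$ be $C^2$, and suppose that $v_1(x)-v_2(y)-\Psi(x,y)$ has a local maximum at $(\bar x,\bar y)$. Let $S(\xi,\eta)$ be the Hessian quadratic form of $\Psi$ at that point. For each $\epsilon>0$ there are a limiting upper jet $(\nabla_x\Psi(\bar x,\bar y),X)$ of $v_1$ at $\bar x$ and a limiting lower jet $(-\nabla_y\Psi(\bar x,\bar y),Y)$ of $v_2$ at $\bar y$ such that
\begin{equation}\label{sums}
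X\xi\cdot\xi-Y\eta\cdot\eta\le S(\xi,\eta)+\epsilon(|\xi|^2+|\eta|^2)\quad\text{for all }\xi,\eta\in\RR^n.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{TH}]
Replacing $u(x)$ by $u(\kappa x)$ and letting $\kappa\uparrow1$ at the end, we may assume that $u$ is positive and continuous on $\bar B_1$. Let $h=4(1-|x|^2)^{-2}|dx|^2$ be the hyperbolic metric and $d(x,y)$ its distance. Write
\[
u^{\frac4{n-2}}|dx|^2=e^{2v}h,\qquad\text{that is,}\qquad v=\frac2{n-2}\ln u+\ln\frac{1-|x|^2}2.
\]
The last term is $1$-Lipschitz with respect to $d$. The Schouten tensor of $h$ is $-\frac12h$. Hence, in an $h$-orthonormal frame, that of $e^{2v}h$ is $H(\nabla v,\nabla^2v)$, where the derivatives are covariant and
\[
H(p,X)=-X+p\otimes p-\tfrac12(|p|^2+1)I.
\]
So $H\in\bar U$ for test functions touching $v$ from below, and $H\notin U$ for test functions touching $v$ from above.

Let $\omega(s)=12(s+1-e^{-2s})$. We claim that
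\begin{equation}\label{claim}
\Phi(x,y):=v(x)-v(y)-\omega(d(x,y))\le0\quad\text{in }B_1\times B_1.
\end{equation}
Since $\omega(s)\le36s$, the claim shows that $\frac2{n-2}\ln u$ is $37$-Lipschitz with respect to $d$, which is the theorem.

Suppose that $\Phi$ takes a value $c>0$. We have $\Phi\le\frac2{n-2}\ln\frac{u(x)}{u(y)}-d(x,y)$. So on $\{\Phi\ge c\}$ the distance $d(x,y)$ is bounded and, by uniform continuity, $|x-y|$ is bounded away from zero. As
\[
\sinh^2\frac{d(x,y)}2=\frac{|x-y|^2}{(1-|x|^2)(1-|y|^2)},
\]
this set is compact in $B_1\times B_1$. Thus $\Phi$ attains its maximum at a pair $\bar x\ne\bar y$. Put
\[
d=d(\bar x,\bar y),\qquad t=\tanh d,
\]
and let $\omega'$, $\omega''$ be evaluated at $d$.

\medskip
\noindent\underline{Step 1.} We show that
\begin{equation}\label{close}
t\,\omega'\le4\qquad\text{and}\qquad-\omega''>\omega'>12.
\end{equation}
Up to a constant, $-\omega(d(\bar x,\cdot))$ touches $v$ from below at $\bar y$. Matrices in $\bar U$ have non-negative trace, so
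\[
\omega''+(n-1)\,\omega'\coth d-\frac{n-2}2\,\omega'^2-\frac n2\ge0.
\]
Since $\omega''<0$, this gives $t\omega'\le\frac{2(n-1)}{n-2}\le4$. Now $\omega'=12+24e^{-2d}>12$, so $t<\frac13$, which means $e^{-2d}>\frac12$. Hence $-\omega''=48e^{-2d}>\omega'$.

\medskip
\noindent\underline{Step 2.} Take a parallel orthonormal frame $e_1,\dots,e_n$ along the geodesic from $\bar y$ to $\bar x$, with $e_1$ its velocity. Use the corresponding normal coordinates at $\bar x$ and at $\bar y$, and write $\xi=(\xi_1,\xi')$.

Let $x$ and $y$ leave $\bar x$ and $\bar y$ along geodesics with velocities $\xi$ and $\eta$. Initially $\dot d=\xi_1-\eta_1$. Differentiating twice the identity $\cosh d=-\langle x,y\rangle$ of the hyperboloid model, in which $\ddot x=|\xi|^2x$ and $\ddot y=|\eta|^2y$, we get
\[
\dot d^{\,2}\cosh d+\ddot d\,\sinh d=(|\xi|^2+|\eta|^2)\cosh d-2(\xi_1\eta_1\cosh d+\xi'\cdot\eta').
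\]
So $\Psi=\omega(d(x,y))$ has $\nabla_x\Psi=-\nabla_y\Psi=p:=\omega'e_1$ at $(\bar x,\bar y)$, and its Hessian there is
\[
S(\xi,\eta)=\omega''(\xi_1-\eta_1)^2+\omega'\,\frac{(|\xi'|^2+|\eta'|^2)\cosh d-2\xi'\cdot\eta'}{\sinh d}.
\]
Apply Lemma \ref{CI} in these coordinates. The Christoffel symbols vanish at the two centers, and both $\bar U$ and the complement of $U$ are closed. We therefore obtain $X$ and $Y$ satisfying \eqref{sums} and
\begin{equation}\label{jets}
H(p,X)\notin U,\qquad H(p,Y)\in\bar U.
\end{equation}

\medskip
\noindent\underline{Step 3.} Let $R={\rm diag}(-1,1,\dots,1)$. We show that, for small $\epsilon$, the matrix
\[
D=H(p,X)-(1+t)^2R\,H(p,Y)\,R
\]
is positive definite. By \eqref{add}, this contradicts \eqref{jets} and proves \eqref{claim}.

Choose $\eta=(1+t)R\xi$ in \eqref{sums}. Since $t<1$, $t^2\coth d=t$ and $\tanh\frac d2\le t$,
\begin{align*}
S(\xi,\eta)&=(2+t)^2\omega''\xi_1^2+\omega'\Big(t^2\coth d+2(1+t)\tanh\frac d2\Big)|\xi'|^2\\
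&\le(2+t)^2\omega''\xi_1^2+5t\omega'|\xi'|^2.
\end{align*}
The matrix $H(p,0)=\frac12{\rm diag}(\omega'^2-1,-\omega'^2-1,\dots,-\omega'^2-1)$ commutes with $R$. Hence
\begin{align*}
D\xi\cdot\xi&=-X\xi\cdot\xi+Y\eta\cdot\eta-t(2+t)\,H(p,0)\xi\cdot\xi\\
&\ge(2+t)\Big(-2\omega''-\frac12t\omega'^2\Big)\xi_1^2+t\omega'(\omega'-5)|\xi'|^2-5\epsilon|\xi|^2.
\end{align*}
By \eqref{close}, $\frac12t\omega'^2\le2\omega'<-2\omega''$ and $\omega'>5$. So the coefficients of $\xi_1^2$ and $|\xi'|^2$ are positive. They do not depend on $\epsilon$, and therefore $D>0$ for small $\epsilon$.
\end{proof}

\section{B\^ocher-type theorems}\label{S4}

We first find the leading term at the origin and treat bounded singularities. Theorems \ref{T>} and \ref{T=} then follow from Lemma \ref{comp}. The last subsection, on Theorem \ref{T<}, uses only Section \ref{S2}.

\subsection{The leading term}

Let $u$ be a solution in $\Bp$. Theorem \ref{TH}, applied in the balls $B_{|x|}(x)$, gives $|\nabla\ln u|\le C(n)/|x|$ a.e. in $B_{1/2}$. In particular,
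\begin{equation}\label{sph}
\max_{\partial B_r}u\le C(n)\,m(r)\quad\text{for }0<r<\tfrac12.
\end{equation}

\begin{lemma}\label{lim}
Let $u$ be a solution in $\Bp$ and let $\kappa\in\{0,n-2\}$. If $r^\kappa m(r)\to b<\infty$ as $r\to0$, then $|x|^\kappa u(x)\to b$ as $x\to0$.
\end{lemma}

\begin{proof}
By the two estimates above, the functions $r^\kappa u(rx)$ are uniformly bounded and uniformly Lipschitz on compact subsets of $\RR^n\setminus\{0\}$ as $r\to0$. Any subsequential limit $u_0$ is superharmonic and satisfies $\min_{\partial B_s}u_0=bs^{-\kappa}$ for all $s>0$. Since $|x|^{-\kappa}$ is harmonic, the strong minimum principle gives $u_0=b|x|^{-\kappa}$. Hence $r^\kappa u(rx)\to b$ uniformly on $\partial B_1$.
\end{proof}

Theorem \ref{TL} follows from Lemma \ref{min}(a) and the case $\kappa=n-2$.

\subsection{Bounded singularities}

\begin{proposition}\label{rem}
Suppose that $\mu\ge1$. A solution in $\Bp$ which is bounded near the origin extends to a positive, locally Lipschitz solution in $B_1$, and \eqref{Lip} holds.
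\end{proposition}

\begin{proof}
The monotone function $m$ has a finite positive limit at $0$. By Lemma \ref{lim} with $\kappa=0$, $u$ extends to a positive continuous function in $B_1$. In view of Theorem \ref{TH}, it remains to check the equation at the origin.

Put $v=\frac2{n-2}\ln u$, and write
\[
W[\psi]=-\nabla^2\psi+Q(\nabla\psi),\qquad Q(p)=p\otimes p-\tfrac12|p|^2I.
\]
The eigenvalues of $-Q(p)$ are $\frac12|p|^2(-1,1,\dots,1)$, so $-Q(p)\in\bar U$ because $\mu\ge1$. The function $\ell=-2\ln|x|$ has $W[\ell]=0$, by \eqref{rad} with $\theta=1$. Since $Q$ is quadratic, $\psi_t=(1-t)\psi+t\ell$ satisfies, away from the origin,
\begin{equation}\label{id}
W[\psi_t]=(1-t)\big(W[\psi]+tN\big),\qquad N=-Q(\nabla\psi-\nabla\ell)\in\bar U.
\end{equation}

Let $\psi\in C^2$ touch $v$ from above at $0$. After adding $|x|^4$, we may assume that $0$ is the only maximum point of $v-\psi$ in a small ball $\bar B_\rho$. For $t>0$ the function $v-\psi_t$ tends to $-\infty$ at the origin, so it attains its maximum over $\bar B_\rho\setminus\{0\}$ at some point $x_t$. Since $v$ is continuous and $\psi_t\to\psi$ uniformly away from $0$, we have $x_t\to0$ as $t\to0$. Thus $W[\psi_t](x_t)\notin U$ for small $t$. By \eqref{id} and \eqref{add}, $W[\psi](x_t)\notin U$, and in the limit $W[\psi](0)\notin U$.

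If $\psi$ touches $v$ from below at $0$, subtract $|x|^4$ and take $t<0$. Now $v-\psi_t$ tends to $+\infty$ at the origin and has minimum points $x_t\ne0$ with $x_t\to0$. At these points $W[\psi]+tN\in\bar U$, hence $W[\psi]\in\bar U$ by \eqref{add}. In the limit $W[\psi](0)\in\bar U$.
\end{proof}

\subsection{Proof of Theorem \ref{T>}}

Let $q=\frac{\mu-1}{n-2}$. By Lemmas \ref{min} and \ref{lim}, $|x|^{n-2}u\to a$, that is, $\rw=o(|x|^{1-\mu})$ as $x\to0$. Fix $0<r<1$. For $\epsilon>0$, the inequality
\[
u^q\le(a^q+\epsilon)|x|^{1-\mu}+\max_{\partial B_r}\rw
\]
holds on $\partial B_r$ and near the origin. Its right side is the $q$-th power of a barrier, so by Lemma \ref{comp} it holds in $B_r\setminus\{0\}$. If $a>0$ and $0<\epsilon<a^q$, we obtain in the same way
\[
u^q\ge(a^q-\epsilon)|x|^{1-\mu}+\min_{\partial B_r}\rw\quad\text{in }B_r\setminus\{0\}.
\]
Letting $\epsilon\to0$ gives \eqref{MM}, apart from the lower bound when $a=0$. In that case $\rw=u^q$, and the lower bound is the monotonicity of $m$.

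If $\rw$ vanishes at a point, then $u\equiv a|x|^{2-n}$ by Lemma \ref{min}(b). If $a=0$, then $u$ is bounded near the origin by \eqref{MM}, and Proposition \ref{rem} applies. \qed

\subsection{Proof of Theorem \ref{T=}}

By Lemma \ref{min}(a), $m(\frac12)\le m(r)\le Cr^{2-n}$ for $r\le\frac12$. Choose $r_j\to0$ such that $\ln m(r_j)/|\ln r_j|$ converges. Its limit $\alpha$ lies in $[0,n-2]$, and by \eqref{sph}
\[
u=r_j^{-\alpha+o(1)}\quad\text{uniformly on }\partial B_{r_j}.
\]

Fix $0<r<1$. If $\alpha<n-2$ and $\epsilon>0$ is small, then $|x|^{-\alpha-\epsilon}$ is a barrier and $|x|^{\alpha+\epsilon}u\to0$ on $\partial B_{r_j}$. Lemma \ref{comp} on $B_r\setminus\bar B_{r_j}$ gives, as $j\to\infty$,
\[
|x|^{\alpha+\epsilon}u\le r^{\alpha+\epsilon}\max_{\partial B_r}u\quad\text{in }B_r\setminus\{0\}.
\]
Letting $\epsilon\to0$, we get the upper bound in \eqref{MM}. If $\alpha>0$, the barriers $|x|^{-\alpha+\epsilon}$ give the lower bound in the same way.

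It remains to consider the two endpoints. If $\alpha=0$, the lower bound is the monotonicity of $m$. The upper bound shows that $u$ is bounded near the origin, so Proposition \ref{rem} applies. If $\alpha=n-2$, the lower bound says that $|x|^{n-2}u\ge r^{n-2}m(r)$ in $B_r\setminus\{0\}$. Hence $a\ge r^{n-2}m(r)$, and the infimum in Lemma \ref{min}(b) is attained. So $u\equiv a|x|^{2-n}$ and $\rw$ is constant. \qed

\subsection{Proof of Theorem \ref{T<}}

Let $\gamma=1-\mu$, $f=u^{-\frac\gamma{n-2}}$ and $M(r)=\max_{\partial B_r}f$. Then $f$ is upper semicontinuous and $M$ is non-decreasing. In terms of $f$, Lemma \ref{comp} and its translates allow comparison from above with the functions $c_1|x-y|^\gamma+c_2$.

\medskip
\noindent\underline{Case 1:} $m(r)\to\infty$ as $r\to0$. Then $f\to0$ at the origin. Comparing $f$ with $M(r)(|x|/r)^\gamma+\epsilon$ and letting $\epsilon\to0$, we get $|x|^{n-2}u\ge r^{n-2}m(r)$ in $B_r\setminus\{0\}$. Hence $a\ge r^{n-2}m(r)$, and $u\equiv a|x|^{2-n}$ by Lemma \ref{min}(b).

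\medskip
\noindent\underline{Case 2:} $m$ is bounded. With $u(0)=\lim_{r\to0}m(r)=\liminf_{x\to0}u(x)$, the function $u$ is positive and superharmonic in $B_1$. We check that it is a supersolution there, by the argument of \cite{CLN}.

Let $\varphi$ touch $u$ from below at $0$. We may assume that the contact is strict in a small ball $\bar B_\rho$. Let $x_p$ minimize $u-\varphi-p\cdot x$ over $\bar B_\rho$; then $x_p\to0$ as $p\to0$. If $x_p=0$ for all $p$ of some length $\delta>0$, then $u\ge\varphi+\delta|x|$ in $B_\rho$, which violates the mean value inequality at $0$. So $x_p\ne0$ along a sequence $p\to0$. Testing at $x_p$ with $\varphi+p\cdot x$ plus a constant, which tends to $0$, we get $\lambda(A^\varphi(0))\in\bar\Gamma$ in the limit.

Now let $y\in B_r$, $r<1$, and $\epsilon>0$. The inequality
\[
f(x)\le f(y)+\epsilon+M(r)\Big(\frac{|x-y|}{r-|y|}\Big)^\gamma
\]
holds on $\partial B_r$ and, by upper semicontinuity, near $y$. By Lemma \ref{comp} it holds in $B_r$. Letting $\epsilon\to0$ and exchanging $x$ and $y$, we see that the positive function $f$, and hence $u$, belongs to $C^{0,\gamma}_{\rm loc}(B_1)$. With $r=\frac34$, the H\"older seminorm of $f$ on $B_{1/2}$ is at most $4M(\frac34)$. Since also $f\le M(\frac34)$ in $B_{1/2}$, the estimate follows. \qed

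\end{document}
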